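\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{pro}{Proposition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb R}
\def\la{\lambda}
\def\be{\beta}
\def\ep{\varepsilon}
\def\De{\Delta}
\def\Th{\Theta}
\def\n{\nabla}
\def\lan{\langle}
\def\ran{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Bernstein type theorems beyond slope three]
{The two largest Jordan angles of entire graphs and Bernstein type theorems beyond slope three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An entire graph with parallel mean curvature is known to be affine if its slope is at most $3$. We prove that $3$ can be replaced by a larger constant that depends neither on the dimension nor on the codimension. More generally, for graphs of bounded slope it suffices to restrict the two largest Jordan angles of the Gauss map. In particular, the admissible $2$-dilation is raised from $\sqrt2$ to $\sqrt3$. The proof combines new functions on the Grassmann manifold with a divergence identity and a dimension-free density gap.
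\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be the graph of a smooth map $f:\R^n\to\R^m$, $n,m\ge2$, and let $\la_1\ge\la_2\ge\cdots\ge0$ be the singular values of $Df$. They are the tangents of the Jordan angles between $T_pM$ and the coordinate plane $\R^n$. The \emph{slope} of $M$ is
$$\De_f=\Big[\det\Big(\delta_{ij}+\sum_\alpha \frac{\partial f^\alpha}{\partial x^i}\frac{\partial f^\alpha}{\partial x^j}\Big)\Big]^{\frac12}=\prod_i(1+\la_i^2)^{\frac12}.$$
The Bernstein problem asks for conditions under which $f$ must be affine if $M$ is minimal, or has parallel mean curvature.

In codimension one, bounded slope is enough by Moser's theorem \cite{m}, and this hypothesis cannot be dropped for $n\ge8$ \cite{bdg}. Bounded slope also suffices for $n\le3$ in any codimension \cite{co,b,fc}; for $m=2$ see the preprint \cite{aj}. In general it does not. Lawson--Osserman \cite{lo} found a non-flat minimal cone which is a Lipschitz graph over $\R^4$ of constant slope $9$, and Ding--Yuan \cite{dy} constructed smooth entire minimal graphs asymptotic to it.

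The positive results in general dimension and codimension rest on subharmonic functions of the Gauss map. After the work of Hildebrandt--Jost--Widman \cite{hjw} and Jost--Xin \cite{jx}, the Bernstein theorem was proved by Jost--Xin--Yang for $\sup\De_f<3$ in \cite{jxy1}, and for $\De_f\le3$ in \cite{jxy2}. To our knowledge, $3$ has remained the best bound on the slope. A second line of work restricts the $2$-dilation $\la_1\la_2$. Wang \cite{w} treated graphs of bounded slope with $\sup\la_1\la_2<1$. Ding--Jost--Xin \cite{djx} reached $\sup\la_1\la_2<\sqrt2$, for $n\le7$ even without a bound on the slope, and a slightly weaker condition when the slope is bounded.

The number $3$ is a real obstacle for this method. At $\la_1=\la_2>\sqrt2$ there is a second fundamental form for which the gradient of $\De_f$ vanishes and its Laplacian is negative. Thus no increasing function of the slope satisfies the required pointwise inequality beyond $3$.

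In this paper we pass this obstacle, uniformly in $n$ and $m$. We also show that only the two largest Jordan angles have to be restricted.

\begin{thm}\label{main}
For every $\be\ge1$ there is $\ep>0$, depending only on $\be$, with the following property. Let $f:\R^n\to\R^m$ be a smooth map, $n,m\ge2$, whose graph has parallel mean curvature and satisfies $\De_f\le\be$. Assume that one of the inequalities
\begin{itemize}
\item[(a)] $\big[(1+\la_1^2)(1+\la_2^2)\big]^{\frac12}\le3+\ep$,
\item[(b)] $\la_1\la_2\le\sqrt3+\ep$
\end{itemize}
holds on all of $\R^n$. Then $f$ is affine.
\end{thm}

The left side of (a) is at most $\De_f$. Hence (a) has the following two consequences, each of which strictly improves the Euclidean Bernstein theorems of \cite{jxy1,jxy2}.

\begin{cor}\label{c1}
There is an absolute constant $\be_*>3$ such that every entire graph with parallel mean curvature and $\De_f\le\be_*$ is an affine plane.
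\end{cor}

\begin{cor}\label{c2}
Every entire graph with parallel mean curvature and $(1+\la_1^2)(1+\la_2^2)\le9$ is an affine plane.
\end{cor}

Corollary \ref{c2} allows slopes up to $3^{n/2}$ when $m\ge n$ and $n$ is even. For comparison, on the octonionic cone of \cite{lo} the left sides of (a) and (b) equal $24/7$ and $17/7$. We do not close the gap between $3$ and $9$ for the slope: our $\be_*-3$ is small, and we have not computed it.

The proof has three parts. First, we construct functions of the Jordan angles whose Laplacian is almost nonnegative and controls all coefficients of the second fundamental form $B$ with a repeated index. The grouping of terms follows \cite{jxy1}, but the functions are different. Second, we control the remaining coefficients in the mean, using the classical fact that $|D^2f|^2-|\De_0f|^2$ is a divergence, where $\De_0$ is the Euclidean Laplacian. This takes the place of the use of the Codazzi equations in the borderline case of \cite{jxy2}. It follows that $B$ is small in a Gaussian mean at large scales. Third, we deduce that the density of $M$ at infinity is close to $1$, whereas a non-flat graph would lead to density at least $1+2^{-8}$. The use of point selection together with Huisken's Gaussian density \cite{h} is modelled on White \cite{wh}. What has to be added is that no constant may depend on the dimension.

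\section{Geometry of Grassmann manifolds}

We may add zero components to $f$, or variables on which $f$ does not depend, without changing the hypotheses or the conclusion of Theorem \ref{main}. We therefore assume $m=n$, and all indices run from $1$ to $n$. Points of $\R^n\times\R^n$ are written $X=(x,y)$. We write $D$ for the derivative on $\R^n$, and $\n,\dv,\De$ for the operators of $M$. The transpose is denoted by ${}^*$, and $|\cdot|$ is the Hilbert--Schmidt norm. The letters $C,C_1,C_2,\dots$ denote positive constants \emph{depending only on $\be$}.

At a given point choose orthonormal bases $\{a_i\}$ and $\{b_i\}$ of the two factors with $Df(a_i)=\la_ib_i$. Put
$$\la_i=\tan\theta_i,\qquad s_i=\la_i^2,\qquad \sigma_i=\sin^2\theta_i=\frac{s_i}{1+s_i},\qquad c_i=\cos\theta_i.$$
The vectors $e_i=c_i(a_i+\la_ib_i)$ and $\nu_i=c_i(b_i-\la_ia_i)$ are orthonormal tangent and normal frames. In these bases
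\begin{equation}\label{hf}
h_{i,jk}:=\lan B(e_j,e_k),\nu_i\ran=c_ic_jc_k\,\partial_j\partial_kf^i.
\end{equation}
The induced metric is $g=I+Df^*Df$, and we write $v=\De_f=\sqrt{\det g}$. The inequality $v\le\be$ implies
\begin{equation}\label{sum}
\sum_is_i\le\be^2-1,\qquad \be^{-2}I\le g^{-1}\le I,\qquad |B|\le|D^2f|\le\be^3|B|.
\end{equation}

Let $\psi$ be an odd $C^1$ function on $\R$. Define symmetric coefficients $A_{ij},K_{ij}$, and numbers $L_j$, by
\begin{equation}\label{AK}
A_{ij}\pm K_{ij}=(1\pm\la_i\la_j)\frac{\psi(\la_i)-\psi(\pm\la_j)}{\la_i\mp\la_j},\qquad L_j=(1+s_j)\psi'(\la_j).
\end{equation}
Here and below, a difference quotient at equal arguments means the derivative. Note that $L_j=A_{jj}+K_{jj}$. On bounded sets of singular values these coefficients are continuous, and they depend linearly and continuously on $\psi\in C^1$.

Write $\psi(\la)=\la\tau(\la^2)$, $\tau_i=\tau(s_i)$ and $\tau_{ij}=(\tau_i-\tau_j)/(s_i-s_j)$. Then (\ref{AK}) reads
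\begin{equation}\label{AK2}
\begin{gathered}
A_{ij}=\tau_i+s_j(1+s_i)\tau_{ij},\qquad K_{ij}=\la_i\la_j\big(\tau_i+(1+s_j)\tau_{ij}\big),\\
L_j=(1+s_j)\big(\tau_j+2s_j\tau'(s_j)\big).
\end{gathered}
\end{equation}
If $\psi$ is not smooth at $0$, we use these expressions only for $(s_i,s_j)\ne(0,0)$, respectively $s_j\neq0$.

The functions of the Gauss map that we shall use are
$$F_\psi=\sum_i\int_0^{\la_i}\frac{\psi(r)}{1+r^2}\,dr.$$
For example, $\psi(\la)=\la$ gives $\log v$, and $\psi_0(\la)=\la+\la^3$ gives $E:=\frac12|Df|^2$. The next formula is well known for $\log v$; see \cite{fc,w}.

\begin{pro}\label{lap}
If $M$ is minimal and $\psi$ is an odd polynomial, then $F_\psi$ is a smooth function of $Df$, and
\begin{equation}\label{DF}
\De F_\psi=\sum_{i,j,k}\big(A_{ij}h_{i,jk}^2+K_{ij}h_{i,jk}h_{j,ik}\big).
\end{equation}
\end{pro}

\begin{proof}
Keep the basis $\{b_i\}$ fixed, put $y^i=\lan X,b_i\ran$, and let $U^{ij}=\lan\n y^i,\n y^j\ran$. At the given point $\n y^i=\sin\theta_i\,e_i$ and $\n^2y^i(e_j,e_k)=c_ih_{i,jk}$. In particular $U=\mathrm{diag}(\sigma_i)$ there. We have $F_\psi=\tr\varphi(U)$, where $\varphi$ is the analytic function on $\{\sigma<1\}$ given by
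$$\varphi(0)=0,\qquad \varphi'(\sigma)=\tfrac12(1+s)\tau(s),\qquad s=\frac{\sigma}{1-\sigma}.$$
The $y^i$ are harmonic. So differentiation, Bochner's formula and the Gauss equation give
$$\n_kU^{ij}=c_ic_j(\la_jh_{i,jk}+\la_ih_{j,ik}),\qquad \De U^{ii}=2c_i^2\sum_{j,k}\big(h_{i,jk}^2-s_ih_{j,ik}^2\big).$$
The formula for the derivative of a matrix function \cite[\S V.3]{bh} yields
$$\De F_\psi=\sum_i\varphi'(\sigma_i)\De U^{ii}+\sum_{i,j,k}\frac{\varphi'(\sigma_i)-\varphi'(\sigma_j)}{\sigma_i-\sigma_j}(\n_kU^{ij})^2.$$
Since $\sigma_i-\sigma_j=c_i^2c_j^2(s_i-s_j)$, this equals
$$\sum_{i,j,k}\Big[(\tau_i-s_j\tau_j)h_{i,jk}^2+\tfrac12\big(\tau_i+(1+s_j)\tau_{ij}\big)(\la_jh_{i,jk}+\la_ih_{j,ik})^2\Big].$$
The factor $\tau_i+(1+s_j)\tau_{ij}$ is symmetric in $i,j$. Expanding the square and using (\ref{AK2}) gives (\ref{DF}).
\end{proof}

\section{Almost subharmonic functions}

Put $P_{ij}(a,b)=A_{ij}(a^2+b^2)+2K_{ij}ab$. Sorting the terms of (\ref{DF}) by the number of distinct indices, we obtain
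\begin{equation}\label{group}
\begin{aligned}
\De F_\psi={}&\sum_jL_jh_{j,jj}^2+\sum_{i\ne j}II_{ij}(h_{i,jj},h_{j,ij})\\
&+\sum_{i<j<k}III_{ijk}(h_{i,jk},h_{j,ki},h_{k,ij}),
\end{aligned}
\end{equation}
where
\begin{align*}
II_{ij}(u,w)&=P_{ij}(u,w)+L_jw^2,\\
III_{ijk}(a,b,c)&=P_{ij}(a,b)+P_{ik}(a,c)+P_{jk}(b,c).
\end{align*}
Each of these forms involves at most three singular values. The coefficients with a repeated index are measured by
$$d^2=\sum_jh_{j,jj}^2+\sum_{i\ne j}\big(h_{i,jj}^2+h_{j,ij}^2\big).$$

For $s_i\ge s_j$ and $s_i>0$, (\ref{AK2}) gives the identity
\begin{align*}
P_{ij}(a,b)={}&\tau_ia^2+\tau_jb^2+2\tau_i\la_i\la_jab\\
&+(1+s_j)\tau_{ij}(\la_ja+\la_ib)^2+s_j(\tau_i-\tau_j)a^2.
\end{align*}
Now $(\la_ja+\la_ib)^2\ge\max\{0,4\la_i\la_jab\}$. Hence, if $\tau_{ij}\ge0$,
\begin{equation}\label{key}
P_{ij}(a,b)\ge\tau_ia^2+\tau_jb^2+2\kappa\la_i\la_jab\quad\text{for }\ \tau_i\le\kappa\le\tau_i+2(1+s_j)\tau_{ij}.
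\end{equation}

Fix one of the cases (a), (b). Call a pair or a triple of singular values \emph{admissible} if any two of its entries satisfy the corresponding inequality with $\ep=0$. Call it \emph{exceptional} if all its entries vanish, or if its two largest entries equal $\sqrt2$. We choose
$$\psi_*(\la)=\frac{\la^3}{(1+\la^2)^{3/2}}\ \text{ in case (a)},\qquad \psi_*(\la)=\frac{\la|\la|}{\sqrt3+\la^2}\ \text{ in case (b)}.$$
Both functions are odd, increasing and $C^1$, with $\psi_*'(0)=0$.

\begin{lem}\label{l1}
For $\psi=\psi_*$ the following hold.
\begin{itemize}
\item[(i)] $\tau(0)=0$, $\tau(s)>0$ for $s>0$, and $\tau$ is a concave function of $\sigma=s/(1+s)$.
\item[(ii)] If $\la_1\ge\la_2$ is an admissible pair, then $\tau_1\ge\tau_2$.
\item[(iii)] If moreover $\la_2>0$ and the pair is not exceptional, then $s_2<2$ and
$$s_1s_2\tau_1<\tau_2\min\Big\{4,\ 1+\frac{L_1}{\tau_1},\ 1+\frac{L_2}{\tau_2}\Big\}.$$
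\end{itemize}
\end{lem}

\begin{proof}
The inequality $s_2<2$ is clear in both cases.

\emph{Case} (a). Here $\tau=\sigma\sqrt{1-\sigma}$, which is concave, and $L_j=3\tau_j$. Admissibility means $c_1c_2\ge\frac13$. As $\tau_j=c_j-c_j^3$, we get
$$\tau_1-\tau_2=(c_2-c_1)(c_1^2+c_1c_2+c_2^2-1)\ge(c_2-c_1)(3c_1c_2-1)\ge0.$$
Furthermore,
$$\frac{s_1s_2\tau_1}{\tau_2}=s_1^2\Big(\frac{1+s_2}{1+s_1}\Big)^{\frac32}\le\frac{27s_1^2}{(1+s_1)^3}=4-\frac{(s_1-2)^2(4s_1+1)}{(1+s_1)^3}.$$
The value $4$ is attained only for $s_1=s_2=2$.

\emph{Case} (b). Here $\tau=\la/(\sqrt3+\la^2)$. With $u=1-2\sigma$ and $\delta=2-\sqrt3$, it is a positive multiple of $\sqrt{1-u^2}/(1+\delta u)$. The second derivative of this function has the sign of
$$2\delta(1-u^2)(u+\delta)-(1+\delta u)^2.$$
This is negative for $u\le0$ because $2\delta^2<(1-\delta)^2$, and for $u\ge0$ because $2\delta(1+\delta)<1$. This proves (i). Put $k=\la_1\la_2\le\sqrt3$. Then
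$$\tau_1-\tau_2=\frac{(\la_1-\la_2)(\sqrt3-k)}{(\sqrt3+s_1)(\sqrt3+s_2)}\ge0,\qquad \frac{s_1s_2\tau_1}{\tau_2}=k\,\frac{\sqrt3s_1+k^2}{\sqrt3+s_1}\le3.$$
Finally, $L_j/\tau_j=2\sqrt3(1+s_j)/(\sqrt3+s_j)>2$ for $s_j>0$.
\end{proof}

\begin{lem}\label{l2}
For $\psi=\psi_*$, the forms $II$ and $III$ are positive semidefinite at admissible singular values. They are positive definite unless these values are exceptional.
\end{lem}

\begin{proof}
By continuity it suffices to prove the second assertion. Label the values in decreasing order, so that $s_1>0$. If $s_2=0$, then
$$II\ge\tau_1(u^2+w^2),\qquad III=\tau_1(2a^2+b^2+c^2).$$
So let $s_2>0$. By Lemma \ref{l1}(ii), all the $\tau_{ij}$ with $i<j$ are nonnegative, and (\ref{key}) applies.

The form $II$ is $P_{12}(a,b)+L_1a^2$ or $P_{12}(a,b)+L_2b^2$. By (\ref{key}) with $\kappa=\tau_1$, these are positive definite if, respectively,
$$(\tau_1+L_1)\tau_2>\tau_1^2s_1s_2,\qquad \tau_2+L_2>\tau_1s_1s_2.$$
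Both inequalities are contained in Lemma \ref{l1}(iii).

For $III$, put $p=\la_2b$, $q=\la_3c$, $\omega_1=\tau_1s_1/2$ and $\omega_2=2\tau_2/s_2$. By Lemma \ref{l1}(i), $\tau(s)/s$ is nonincreasing, so $2\tau_3c^2\ge\omega_2q^2$. Apply (\ref{key}) to $P_{12}$ and $P_{13}$ with the value $\tau_1$, and to $P_{23}$ with any
$$\kappa\in J:=[\tau_2,\ \tau_2+2(1+s_3)\tau_{23}].$$
This gives
\begin{equation}\label{III}
III\ge2\tau_1\Big(a+\frac{\la_1}2(p+q)\Big)^2+(\omega_2-\omega_1)(p^2+q^2)+2(\kappa-\omega_1)pq.
\end{equation}
The right side is positive definite in $(a,p,q)$ if $\kappa\in J':=(2\omega_1-\omega_2,\ \omega_2)$.

We claim that $J$ meets $J'$. First, $J'$ is nonempty because $s_1s_2\tau_1<4\tau_2$. Second, $\tau_2<\omega_2$ because $s_2<2$. Third, concavity in $\sigma$ gives
$$(1+s_2)(1+s_3)\tau_{23}=\frac{\tau_2-\tau_3}{\sigma_2-\sigma_3}\ge(1+s_2)^2\tau'(s_2).$$
Hence the right endpoint of $J$ is at least
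$$\tau_2+2(1+s_2)\tau'(s_2)=\frac{L_2-\tau_2}{s_2}>s_1\tau_1-\frac{2\tau_2}{s_2}=2\omega_1-\omega_2,$$
again by Lemma \ref{l1}(iii). This proves the claim.

Thus $III>0$ unless $a=b=0$. In that case $III=(A_{13}+A_{23})c^2\ge\tau_1c^2$.
\end{proof}

\begin{lem}\label{l3}
For $\psi=\psi_0$, we have $II\ge u^2+w^2$ and $III\ge0$ at exceptional singular values.
\end{lem}

\begin{proof}
Here $\tau=1+s$ and $\tau_{ij}=1$. If all values vanish, then $II=u^2+2w^2$ and $III=2(a^2+b^2+c^2)$. Let $s_1=s_2=2\ge s_3$. Then
$$II=9u^2+24uw+30w^2\ge u^2+w^2.$$
Applying (\ref{key}) with $\kappa=3$ to all three pairs, we find
$$III\ge6(a+b)^2+6\sqrt2\,\la_3(a+b)c+2(1+s_3)c^2\ge(2-s_3)c^2.\qedhere$$
\end{proof}

These lemmas combine to the following result.

\begin{thm}\label{t1}
Fix case {\rm(a)} or {\rm(b)}. For $\be\ge1$ and $\eta>0$ there are $\ep>0$ and an odd polynomial $\psi$, depending only on $\be$ and $\eta$, such that
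\begin{equation}\label{sub}
\De F_\psi\ge\tfrac12d^2-\eta|B|^2
\end{equation}
at every point of a minimal graph where $v\le\be$ and the chosen inequality holds with this $\ep$.
\end{thm}

\begin{proof}
Consider the compact set of admissible triples in $[0,\be]^3$ together with unit vectors $(a,b,c)$. On it the form $III$ of $\psi_*$ is nonnegative. By Lemmas \ref{l2} and \ref{l3}, it is positive on the compact subset where the form $III$ of $\psi_0$ is at most $-\eta$. The same reasoning applies to $II$, with $\frac12$ in place of $-\eta$. Hence, for $\Lambda$ large, the function $\psi_0+\Lambda\psi_*$ satisfies
\begin{equation}\label{strict}
III>-\eta,\qquad II>\tfrac12,\qquad L_j>\tfrac12
\end{equation}
on unit vectors, at all admissible values in $[0,\be]$. The last inequality holds since $\psi_0'\ge1$ and $\psi_*'\ge0$.

The inequalities (\ref{strict}) persist if we replace $\psi_0+\Lambda\psi_*$ by an odd polynomial $\psi$ close to it in $C^1[-\be,\be]$. By compactness they also persist if we relax admissibility by a small $\ep$. These choices involve only three singular values, so they do not depend on $n$. Summing in (\ref{group}) proves (\ref{sub}).
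\end{proof}

\section{Curvature estimates}

The next lemma bounds all of $|B|^2$ by $d^2$, up to a divergence. Put $\De_0=\sum_j\partial_j^2$, and define an $\R^n$-valued function and a vector field on $M$ by
$$\zeta=Df\,DE-(I+DfDf^*)\De_0f,\qquad Z=\sum_\alpha\zeta^\alpha\n y^\alpha.$$

\begin{lem}\label{l4}
On a minimal graph with $v\le\be$,
$$\De E+\dv Z\ge|B|^2-Cd^2,\qquad |\zeta|\le Cd.$$
\end{lem}

\begin{proof}
By (\ref{hf}) and $\sum_jh_{i,jj}=0$,
\begin{gather*}
\De_0f^i=\frac1{c_i}\sum_js_jh_{i,jj},\qquad \partial_kE=\frac1{c_k}\sum_j\la_j(1+s_j)h_{j,jk},\\
\partial_k\log v=\frac1{c_k}\sum_j\la_jh_{j,jk}.
\end{gather*}
The Cauchy--Schwarz inequality and (\ref{sum}) give
$$|\De_0f|+|DE|+|D\log v|\le Cd.$$
In particular $|\zeta|\le Cd$. In the coordinates $x$, the field $W=\n E+Z$ is
$$W=g^{-1}(DE+Df^*\zeta)=DE-Df^*\De_0f.$$
Hence $|W|\le Cd$ and $\sum_k\partial_kW^k=|D^2f|^2-|\De_0f|^2$. Therefore
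$$\dv W=|D^2f|^2-|\De_0f|^2+W\cdot D\log v\ge|B|^2-Cd^2.\qedhere$$
\end{proof}

Call an entire minimal graph \emph{normalized} if
$$f(0)=0,\qquad v\le\be,\qquad |B|\le|B|(0)=1.$$
By Schauder estimates for the system $g^{ij}\partial_i\partial_jf=0$, all derivatives of $Df$ are then bounded. This justifies the integrations by parts below. For $t>0$ put
$$[\phi]_t=\int_M\phi\,(4\pi t)^{-\frac n2}e^{-|X|^2/4t}*1,\qquad \Th(t)=[1]_t,\qquad N(t)=[\,|X^\perp|^2]_t,$$
where $X=X^\top+X^\perp$ is the splitting into tangent and normal parts. The divergence theorem and differentiation in $t$ give
\begin{align}
[\dv V]_t&=\frac1{2t}[\lan V,X^\top\ran]_t,\label{ibp}\\
\frac d{dt}[\phi]_t&=[\De\phi]_t+\frac1{4t^2}[\phi\,|X^\perp|^2]_t.\label{mono}
\end{align}
The second identity is the weighted form of Huisken's monotonicity formula \cite{h}. Also $[\phi]_t\to\phi(0)$ as $t\to0$. In particular,
\begin{equation}\label{theta}
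\Th'(t)=\frac{N(t)}{4t^2},\qquad 1\le\Th(t)\le\be,
\end{equation}
where the upper bound follows from $|X|\ge|x|$ and $v\le\be$. We write $\Th_\infty=\lim_{t\to\infty}\Th(t)$.

\begin{thm}\label{t2}
There is $\eta_0=\eta_0(\be)>0$ with the following property. Let $0<\eta\le\eta_0$, and let $M$ be a normalized graph satisfying {\rm(a)} or {\rm(b)} with the $\ep$ of Theorem \ref{t1}. Then there is a sequence $t_j\to\infty$ with
\begin{equation}\label{seq}
t_j[\,|B|^2]_{t_j}\le C\eta,\qquad N(t_j)/t_j\to0.
\end{equation}
\end{thm}

\begin{proof}
Let $\Phi=E+F_\psi/(2\eta)$, plus a constant that makes this bounded function nonnegative. By Theorem \ref{t1} and Lemma \ref{l4}, for $\eta_0$ small,
$$\De\Phi+\dv Z\ge\tfrac12|B|^2+\Big(\frac1{4\eta}-C\Big)d^2\ge\tfrac12|B|^2+\frac{|\zeta|^2}{C_1\eta}.$$
Put $Y^\alpha=\lan\n y^\alpha,X^\top\ran$. By (\ref{ibp}),
$$[\dv Z]_t=\frac1{2t}[\zeta\cdot Y]_t\le\frac{[\,|\zeta|^2]_t}{C_1\eta}+\frac{C_1\eta}{16t^2}[\,|Y|^2]_t.$$
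The vector $y-Y$ is the second component of $X^\perp$. Hence $|Y|^2\le2y\cdot Y+|X^\perp|^2$. Applying (\ref{ibp}) to $V=\frac12\n|y|^2$ gives
$$[y\cdot Y]_t=2t\Big[\sum_i\sigma_i\Big]_t\le Ct.$$
So $[\,|Y|^2]_t\le Ct+N(t)$. Together with (\ref{mono}) and (\ref{theta}), these estimates yield
$$\frac d{dt}[\Phi]_t\ge[\De\Phi]_t\ge\tfrac12[\,|B|^2]_t-\frac{C\eta}t-C\eta\,\Th'(t).$$
Since $[\Phi]_t$ and $\Th(t)$ are bounded, we obtain, as $T\to\infty$,
$$\int_1^Tt[\,|B|^2]_t\,\frac{dt}t\le C_2\eta\log T+O(1).$$
The term $O(1)$ may depend on $n$ and $\eta$, but $C_2$ does not. It follows that the set of $t\ge1$ with $t[\,|B|^2]_t\le2C_2\eta$ has infinite measure with respect to $dt/t$. By (\ref{theta}), the function $N(t)/t$ is integrable on $[1,\infty)$ for that measure. So this set contains a sequence satisfying (\ref{seq}).
\end{proof}

\section{A Gauss image concentration property}

In the next two lemmas, $M$ is a dilation of a normalized graph, and $\Th=\Th(\frac12)$. Let $\gamma$ be the standard Gaussian measure on $\R^n$. Then
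$$d\mu=\Th^{-1}v\,e^{-|f|^2/2}\,d\gamma$$
is a probability measure, and $\int\phi\,d\mu=[\phi]_{1/2}/\Th$. We consider the function $G=g^{-1}$ of the Gauss map, and its mean $\bar G=\int G\,d\mu$.

\begin{lem}\label{l5}
For every $R\ge1$,
$$\int|G-\bar G|^2d\mu\le C\Big(e^{2R^2}\int|B|^2d\mu+R^{-2}\Big).$$
\end{lem}

\begin{proof}
Put $S=I-G$. By (\ref{sum}), $|S|\le\tr S\le C$. From
$$\partial_kS=G\big((\partial_kDf)^*Df+Df^*\partial_kDf\big)G$$
we get $|DS|\le C|B|$. Let $\chi$ be the function of $|f|$ that equals $1$ for $|f|\le R$, vanishes for $|f|\ge2R$, and is linear in between. Then $|D\chi|\le\be/R$, and $d\gamma\le\be e^{2R^2}d\mu$ on the support of $\chi$.

We apply the Gaussian Poincar\'e inequality $\mathrm{Var}_\gamma(\phi)\le\int|D\phi|^2d\gamma$ to each entry of $\chi S$. With $S_0=\int\chi S\,d\gamma$, it gives
$$\int|\chi S-S_0|^2d\gamma\le C\Big(e^{2R^2}\int|B|^2d\mu+R^{-2}\Big).$$
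Moreover $d\mu\le\be\,d\gamma$ and $\mu\{|f|>R\}\le\be e^{-R^2/2}$. Hence
$$\int|G-\bar G|^2d\mu\le\int|S-S_0|^2d\mu\le2\be\int|\chi S-S_0|^2d\gamma+Ce^{-R^2/2},$$
and the lemma follows.
\end{proof}

The next lemma rests on the fact that Gaussians maximize entropy for a given covariance.

\begin{lem}\label{l6}
With $\xi=\int|X^\perp|^2d\mu$,
$$\log\Th\le\frac{\be^4}4\int|G-\bar G|^2d\mu+\frac{\be^2}2\sqrt{\xi(n+\xi)}.$$
\end{lem}

\begin{proof}
The Gaussian with covariance $\bar G$ has total mass one. In terms of $\mu$ this says
$$1=\Th\,(\det\bar G)^{-\frac12}\int v^{-1}\exp\big(\tfrac12|X|^2-\tfrac12x\cdot\bar G^{-1}x\big)\,d\mu.$$
By Jensen's inequality and $v^{-2}=\det G$,
\begin{equation}\label{jensen}
2\log\Th\le\log\det\bar G-\int\log\det G\,d\mu+\int\big(x\cdot\bar G^{-1}x-|X|^2\big)\,d\mu.
\end{equation}
By (\ref{ibp}), $\int\De\phi\,d\mu=\int\lan\n\phi,X^\top\ran\,d\mu$. Taking $\phi=\frac12|X|^2$ gives $\int|X|^2d\mu=n+\xi$. Next take $\phi=\frac12x\cdot\bar G^{-1}x$, for which $\De\phi=\tr(\bar G^{-1}G)$. If $\pi$ denotes the projection to the first factor, we find
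$$\int x\cdot\bar G^{-1}x\,d\mu=n+\int\bar G^{-1}x\cdot\pi X^\perp\,d\mu\le n+\be^2\sqrt{\xi(n+\xi)}.$$
Finally, $G$ and $\bar G$ are both at least $\be^{-2}I$, so Taylor's formula gives
$$\log\det G\ge\log\det\bar G+\tr\big(\bar G^{-1}(G-\bar G)\big)-\tfrac12\be^4|G-\bar G|^2.$$
The linear term has mean zero. Substituting into (\ref{jensen}) completes the proof.
\end{proof}

\begin{thm}\label{t3}
If a normalized graph satisfies {\rm(\ref{seq})}, then for every $R\ge1$,
$$\log\Th_\infty\le C_3\big(e^{2R^2}\eta+R^{-2}\big).$$
\end{thm}

\begin{proof}
Dilate $M$ by $(2t_j)^{-1/2}$. For the dilated graph we have $\Th=\Th(t_j)$, $\int|B|^2d\mu\le C\eta$ and $\xi\le N(t_j)/(2t_j)$. Apply Lemmas \ref{l5} and \ref{l6}, and let $j\to\infty$. The only term involving $n$ tends to zero.
\end{proof}

We now bound the density from below. The volume gaps in \cite{cly,gl} depend on the dimension, so they cannot be used here.

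\begin{thm}\label{t4}
Every normalized graph satisfies $\Th_\infty\ge1+2^{-8}$.
\end{thm}

\begin{proof}
Simons' inequality \cite{s} states that $\frac12\De|B|^2\ge-2|B|^4$ on a minimal submanifold of Euclidean space. Thus $\De|B|^2\ge-4|B|^2$. By (\ref{mono}),
$$b(t):=[\,|B|^2]_t\ge e^{-4t}.$$

Put $B_{ij}=B(e_i,e_j)$ and $B_X=B(X^\top,\cdot)$. We have
$$\n^\perp X^\perp=-B_X,\qquad \lan\n_{e_i}X^\top,e_j\ran=\delta_{ij}+\lan B_{ij},X^\perp\ran.$$
The Codazzi equations and minimality then give
\begin{equation}\label{perp}
\De|X^\perp|^2=2|B_X|^2-2\sum_{i,j}\lan B_{ij},X^\perp\ran^2\ge2|B_X|^2-2|X^\perp|^2.
\end{equation}

To estimate $B_X$, consider the field $V=\sum_{i,k}\lan B_{ik},B_X(e_k)\ran e_i$. It satisfies $\lan V,X^\top\ran=|B_X|^2$. For the same reasons as before,
$$\dv V=\tfrac12\lan\n|B|^2,X^\top\ran+|B|^2+\sum_{i,j,k}\lan B_{ik},B_{jk}\ran\lan B_{ij},X^\perp\ran.$$
The last sum is at least $-|B|^3|X^\perp|\ge-\frac12|B|^2-\frac12|X^\perp|^2$. By (\ref{ibp}), the first term has weighted integral $t[\De|B|^2]_t\ge-4t\,b(t)$. Applying (\ref{ibp}) to $V$, we obtain
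$$\frac1{2t}[\,|B_X|^2]_t\ge\big(\tfrac12-4t\big)b(t)-\tfrac12N(t).$$
For $t\le\frac1{16}$ we have $b(t)\ge\frac34$, and so $[\,|B_X|^2]_t\ge\frac38t-tN(t)$. Now (\ref{mono}) and (\ref{perp}) give
$$N'(t)\ge\tfrac34t-3N(t)\qquad\text{for }0<t\le\tfrac1{16}.$$
Hence $N(t)\ge\frac38t^2e^{-3/16}\ge\frac14t^2$ on this interval. By (\ref{theta}), $\Th'\ge\frac1{16}$ there, and $\Th_\infty\ge\Th(\frac1{16})\ge1+2^{-8}$.
\end{proof}

\section{Bernstein type results}

It remains to reduce the general case to that of a normalized graph. The following argument is standard; its first step is due to Salavessa \cite{sa}.

\begin{lem}\label{l7}
If there is a non-affine entire graph with parallel mean curvature satisfying $v\le\be$ and {\rm(a)} or {\rm(b)}, then there is a normalized graph satisfying the same inequalities.
\end{lem}

\begin{proof}
Let $H=\tr B$. Since $H$ is parallel, $|H|$ is constant, and $dH$ is minus the shape operator of $H$. The derivative of the vector field $x\mapsto\pi H(x,f(x))$ on $\R^n$ is conjugate to $dH$, so its Euclidean divergence is $-|H|^2$. Integrating over a ball of radius $R$ gives $|H|^2\le n|H|/R$. Hence $H=0$.

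Let $\ell_R$ be the maximum of $(R-|x|)|B|(x)$ on $\{|x|\le R\}$. Suppose it is attained at $x_R$, and put $k_R=|B|(x_R)$. As $B\not\equiv0$, we have $\ell_R\to\infty$. The graphs of
$$f_R(x)=k_R\big(f(x_R+x/k_R)-f(x_R)\big)$$
are minimal and obey the same inequalities for the singular values. They satisfy $|B|(0)=1$, and $|B|(x)\le\ell_R/(\ell_R-|x|)$ for $|x|<\ell_R$. By Schauder estimates, a subsequence converges smoothly on compact sets. The limit is the required graph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose first $R\ge1$ and then $\eta\le\eta_0$, both depending only on $\be$, such that
$$C_3\big(e^{2R^2}\eta+R^{-2}\big)<\log(1+2^{-8}).$$
Let $\ep$ be the smaller of the two numbers given by Theorem \ref{t1} in cases (a) and (b). If $f$ were not affine, Lemma \ref{l7} would produce a normalized graph satisfying the hypotheses. By Theorems \ref{t2} and \ref{t3}, it would have $\Th_\infty<1+2^{-8}$. This contradicts Theorem \ref{t4}.
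\end{proof}

Corollary \ref{c1} follows with $\be_*=\min\{4,\,3+\ep(4)\}$. Under the hypothesis of Corollary \ref{c2}, every $1+\la_i^2$ is at most $9$. So $\De_f\le3^n$, and Theorem \ref{main} applies with $\be=3^n$.

\medskip
\noindent{\bf Final remarks}
\medskip

The constant $3$ in (a) is the limit of the pointwise method for all the functions $F_\psi$. Let $\la_1=\la_2=\la$, let the other singular values vanish, and let $h_{1,23}=-h_{2,13}=1$ be the only nonzero coefficients of $B$, up to symmetry. Then $\n F_\psi=0$, and (\ref{group}) gives
$$\De F_\psi=2(2-\la^2)\,\frac{\psi(\la)}\la.$$
If $\psi(\la)>0$, this is negative as soon as $v=1+\la^2>3$. But $d=0$ for this configuration, so Lemma \ref{l4} prevents it from dominating in the mean. This is the reason why Theorem \ref{main} extends past $3$.

The size of $\be_*-3$ is limited by the estimates of Sections 4 and 5, in which we have only kept track of the independence of $n$. Whether $\sup\De_f<9$ already forces $f$ to be affine, as the Lawson--Osserman cone suggests, is not decided here. Nor do we know whether $\ep$ in (a) can be chosen independently of $\be$.

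\end{document}
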